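\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Fastest generation of optimal phase-squeezed states in a multiwell Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The best single-shot probe of an unknown phase is the sine state of Berry and Wiseman, and it has a counterpart for the $d-1$ relative phases of $d$ wells. We prove that $N$ condensed atoms with on-site interaction $U$ can be driven into this state, with fidelity tending to one, in a time $[d/2+o(1)]\ln N/(NU)$. Only tunneling and well depths are controlled. The constant $d/2$ is optimal for every $d\geq2$: with a smaller one, no control gives a nonvanishing fidelity, and no readout resolves all the phases at the Heisenberg scale. The same minimal time holds for every state whose Fock amplitudes follow a continuous profile.
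\end{abstract}

\maketitle

\section{Introduction}

Interferometers based on Bose-Einstein condensates (BECs) carry their own source of entanglement, since collisions provide the one-axis twisting (OAT) $\chi\hat S_z^2$~\cite{Kitagawa,Exp}. If a completely unknown phase is to be found in one shot, the best state of $N$ atoms in two arms is that of Berry and Wiseman (BW)~\cite{Berry}. Its error $\pi/N$ is the attainable form of the Heisenberg limit~\cite{Pi}. With more arms, the best state is a standing wave filling the simplex of populations~\cite{Multi}. One would like to know whether collisions can produce these states from a coherent spin state (CSS), and how quickly.

Jin, An, Yan, and Lu~\cite{Jin} studied a double well with constant tunneling. They found a BW fidelity of $0.982$ at $N=40$, and squeezing parameters fitted by $N^{-0.21}$ and $N^{-0.37}$, short of the BW scaling $N^{-1/2}$. Two-axis countertwisting comes close to optimal phase squeezing~\cite{Combes}. Pulses can synthesize it from OAT~\cite{Liu}, but at a lower rate than the twist-and-turn instability~\cite{TnT}, and Opatrn\'y proposed using the two in succession~\cite{Opatrny}. Sequences of twists and rotations have been designed for squeezing, Bayesian estimation, and general symmetric states~\cite{Sequences}. Multiphase proposals with BECs have addressed local sensitivity~\cite{Local}. For all-to-all interactions, $\ln N/N$ is known to be the fastest time scale for signaling~\cite{Guo}. Shou {\it et al.}~\cite{Shou}, building on work of Yin~\cite{Yin}, recently attained this order for Greenberger-Horne-Zeilinger encoding with fidelity tending to one. None of these works proves that the optimal phase probe can be reached on this time scale, or finds its minimal preparation time.

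Here we determine that time to leading order for any fixed number $d$ of wells. The lower bound comes from a maximum principle for the overlap with coherent states. The protocol that meets it stretches a CSS in $d-1$ directions at once, removes the phase distortion acquired on the way, and then reshapes the packet. For the double well of Ref.~\cite{Jin}, it yields the BW state itself at $N\chi T=[1+o(1)]\ln N$.

Section~II describes the target states. In Sec.~III we state the two main results, prove the lower bound, and construct the protocol. Section~IV summarizes the results and their limitations.

\section{Optimal input state of a multiwell interferometer}

Consider $N$ bosons in $d\geq2$ wells, with annihilation operators $\hat a_j$ and Fock states $|\mathbf n\rangle$. We put $D=d-1$, keep $d$ fixed, and let $N\to\infty$. The letter $C$ denotes constants independent of $N$.

Up to a global phase, phase shifts $\phi_j$ in the wells multiply the Fock amplitude $c_{\mathbf n}$ by $\exp(-i\sum_{j=1}^D\varphi_j\ell_j)$, where $\varphi_j=\phi_j-\phi_{j+1}$ and $\ell_j=n_1+\dots+n_j+j$. Let the $\varphi_j$ be uniformly random, and let $\varepsilon_j$ be the errors of their estimates. Every measurement obeys $|\langle e^{i\varepsilon_j}\rangle|\leq\sum_\ell|c_\ell c_{\ell+e_j}|$, with equality for $c\geq0$ and the canonical phase measurement~\cite{Holevo}. Minimizing $\sum_j\langle4\sin^2(\varepsilon_j/2)\rangle$ is therefore the ground-state problem of hard-core particles hopping on $1\leq\ell_1<\dots<\ell_D\leq N+D$. The familiar mapping to free fermions~\cite{Fermions} gives
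\begin{equation}
c_{\mathbf n}=\left|\det\left[\sqrt{\frac{2}{N+d}}\sin\frac{\pi q\ell_j}{N+d}\right]_{q,j=1}^{D}\right|,
\label{opt}
\end{equation}
with the minimal cost
\begin{equation*}
\sum_{q=1}^D4\sin^2\frac{\pi q}{2(N+d)}\simeq\frac{\pi^2d(d-1)(2d-1)}{6N^2}.
\end{equation*}
For $d=2$, Eq.~(\ref{opt}) is the BW state.

More generally, we say that normalized states $|\Psi_f\rangle$ have the {\it profile} $f$ if, uniformly in $\mathbf n$,
\begin{equation}
c_{\mathbf n}=N^{-D/2}[f(\mathbf n/N)+o(1)].
\label{profile}
\end{equation}
Here $f$ is a continuous complex function on the simplex $p_j\geq0$, $\sum_jp_j=1$, so that $\int|f|^2dp_1\cdots dp_D=1$. The state (\ref{opt}) has the profile $|\det[\sqrt2\sin\pi q(p_1+\dots+p_j)]|$.

We need two facts about the CSS $|u\rangle=(u\cdot\hat a^\dagger)^N|0\rangle/\sqrt{N!}$, with $|u|=1$. The first is
\begin{equation}
\sum_{\mathbf n}|\langle\mathbf n|u\rangle|\leq CN^{D/4}.
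\label{l1}
\end{equation}
To see this, put $p_j=|u_j|^2$ and apply the Cauchy-Schwarz inequality with the weight $\omega_{\mathbf n}=(1+|\mathbf n-Np|^2/N)^d$. Its multinomial mean is bounded, and $\sum_{\mathbf n}\omega_{\mathbf n}^{-1}\leq CN^{D/2}$.

The second is that $|\Psi_f\rangle$ is asymptotically a superposition of {\it real} CSS. For a function $g$ on the real unit sphere $S^D$, define
\begin{equation}
J_Ng=\left(\frac{N}{2\pi}\right)^{D/4}\int_{S^D}g(x)\,|x\rangle\,dx .
\end{equation}
Since $\langle x|x'\rangle=(x\cdot x')^N$, we have $\|J_N\|\leq C$. Moreover, $\|J_Ng\|\to\|g\|$ if $g$ vanishes outside the positive orthant $\mathcal O=\{x\in S^D:x_j>0\text{ for all }j\}$. Set
\begin{equation*}
g_f(x)=2^{D/2}(x_1\cdots x_d)^{1/2}f(x_1^2,\dots,x_d^2)
\end{equation*}
on $\mathcal O$ and zero elsewhere, so that $\|g_f\|=1$. With $p=\mathbf n/N$, Stirling's formula gives near the peak
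\begin{equation*}
\langle\mathbf n|x\rangle\simeq(2\pi N)^{-D/4}(p_1\cdots p_d)^{-1/4}e^{-N|x-\sqrt p|^2}.
\end{equation*}
By Laplace's method, $J_Ng_f$ then obeys Eq.~(\ref{profile}) uniformly on compact subsets of the open simplex. Both norms tend to one, hence
\begin{equation}
\|J_Ng_f-\Psi_f\|\to0.
\label{target}
\end{equation}

\section{Dynamical generation in minimal time}

The condensate starts in a CSS and evolves under ($\hbar=1$)
\begin{equation}
\hat H(t)=\frac U2\sum_j\hat a_j^{\dagger2}\hat a_j^2+\sum_{j,k}h_{jk}(t)\hat a_j^\dagger\hat a_k .
\label{H}
\end{equation}
The interaction $U>0$ is fixed. The Hermitian matrix $h(t)$ is piecewise continuous and may be arbitrarily large. For $d=2$, this is the Hamiltonian of Ref.~\cite{Jin} with $\chi=U$ and with time-dependent bias and Josephson coupling. We measure a duration $T$ by $\tau=NUT$, and write $F=|\langle\Psi_f|\psi(T)\rangle|^2$.

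{\it Result 1.} For every control,
\begin{equation}
F\leq CN^{-D/2}e^{D\tau/d}.
\label{Fbound}
\end{equation}
If $|\psi(T)\rangle$ is used as the probe, with any measurement, the probability that all $|\varepsilon_j|\leq\Delta$ satisfies
\begin{equation}
\mathcal P\leq C\left(N\Delta^2e^{2\tau/d}\right)^{D/2}.
\label{Pbound}
\end{equation}

{\it Result 2.} For every $d\geq2$ and every profile $f$, there are controls with $\tau=[d/2+o(1)]\ln N$ and $F\to1$.

Together they show that the minimal time to reach any fixed fidelity in $(0,1)$ is
\begin{equation}
T_{\min}=\left[\frac d2+o(1)\right]\frac{\ln N}{NU}.
\label{Tmin}
\end{equation}
By Eq.~(\ref{Pbound}), changing the target does not help. Any probe that reaches $\Delta=O(1/N)$ with a fixed probability needs $\tau\geq(d/2)\ln N-O(1)$.

The construction uses two consequences of pulse averaging, the method of Ref.~\cite{Liu}. Both hold to any accuracy at each fixed $N$.

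(i) Strong pulses apply any single-particle unitary in negligible time. Biases and nearest-neighbor tunneling suffice for this. By Trotter's formula, we can thus replace the interaction by any average of its rotated copies and add any one-body term, without extra time.

(ii) Let $\hat Y$ be a Hermitian, number-conserving two-body operator with bounded coefficients. Then $e^{-i\hat Y/N}$ can be realized at a cost $\tau\leq C$. Indeed, such operators, taken modulo one-body terms, form an irreducible representation of $\mathrm U(d)$, with highest weight $(2,0,\dots,0,-2)$. The interaction is a nonzero vector in it, because $\sum_j|u_j|^4$ is not a Hermitian form on the unit sphere. Its orbit spans the representation and has Haar average zero. The convex hull of the orbit therefore contains a neighborhood of zero, and (i) applies.

\subsection{Speed limit from the overlap with coherent states}

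For any vector $|\Psi\rangle$, let $\mathcal M=\max_u|\langle u|\Psi\rangle|$. This overlap defines the geometric measure of entanglement~\cite{Wei}. We show that under Eq.~(\ref{H})
\begin{equation}
\left|\frac{d\ln\mathcal M}{dt}\right|\leq\frac{NUD}{2d}.
\label{speed}
\end{equation}

Represent the vector by the homogeneous polynomial $\Psi(z)=\langle\bar z|\Psi\rangle$, on which $\hat a_j^\dagger\hat a_k$ acts as $z_j\partial_k$. Let $|\Psi(z)|$ attain its maximum over the unit sphere at $z=u$. For $\zeta\perp u$ and complex $\epsilon$,
\begin{equation*}
|\Psi(u+\epsilon\zeta)|\leq\mathcal M(1+|\epsilon\zeta|^2)^{N/2}.
\end{equation*}
The first two orders in $\epsilon$ give $\partial_\zeta\Psi(u)=0$ and $|\partial_\zeta^2\Psi(u)|\leq N|\zeta|^2\mathcal M$. For a constant vector $v=\alpha u+\zeta$, Euler's identity then gives, at $z=u$,
\begin{equation*}
\partial_v\Psi=N\alpha\Psi,\qquad\partial_v^2\Psi=N(N-1)\alpha^2\Psi+\partial_\zeta^2\Psi .
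\end{equation*}
The one-body term is a first derivative with real $\alpha=\sum h_{jk}u_j\bar u_k$. The $j$th interaction term is a second derivative along $v=u_je_j$, for which $\alpha=p_j=|u_j|^2$ and $|\zeta|^2=p_j(1-p_j)$. Therefore
\begin{equation*}
\left|\mathrm{Im}\frac{(\hat H\Psi)(u)}{\Psi(u)}\right|\leq\frac{NU}{2}\sum_jp_j(1-p_j)\leq\frac{NUD}{2d}.
\end{equation*}
The left side equals $|\partial_t\ln|\Psi(u)||$. The function $\mathcal M(t)$ is Lipschitz, and almost everywhere its derivative is that of $|\Psi(u)|$ at a maximizer. This proves Eq.~(\ref{speed}).

Evolving $|\Psi\rangle$ backward to $t=0$, where $|\psi\rangle$ is a CSS, we obtain
\begin{equation}
|\langle\Psi|\psi(T)\rangle|\leq\mathcal M(\Psi)\,e^{D\tau/2d}.
\label{overlap}
\end{equation}
Equations~(\ref{profile}) and (\ref{l1}) give $\mathcal M(\Psi_f)\leq CN^{-D/4}$, and Eq.~(\ref{Fbound}) follows.

Next, let $c_{\mathbf n}$ be the amplitudes of $|\psi(T)\rangle$ and $\Sigma=\sum|c_{\mathbf n}|$. Choosing $|\Psi\rangle=\sum e^{i\arg c_{\mathbf n}}|\mathbf n\rangle$ in Eq.~(\ref{overlap}) gives $\Sigma\leq CN^{D/4}e^{D\tau/2d}$. By the Cauchy-Schwarz inequality, the projector on any phase-shifted probe is at most $\Sigma\,\mathrm{diag}|c_{\mathbf n}|$. Each outcome is successful for at most a fraction $(\Delta/\pi)^D$ of the phases. Summing over outcomes yields $\mathcal P\leq(\Delta/\pi)^D\Sigma^2$, which is Eq.~(\ref{Pbound}).

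\subsection{Stretching the coherent state at the maximal rate}

The first stage of the protocol achieves the following. For every $\epsilon>0$ and integer $m\geq2$, there are a normalized $g\geq0$ in $C_c^\infty(\mathcal O)$ and controls such that
\begin{equation}
\begin{split}
&\limsup_{N\to\infty}\|\psi-J_Ng\|\leq\epsilon,\\
&\tau\leq(d/2+C_d/m)\ln N+O(1),
\end{split}
\label{stage1}
\end{equation}
where $C_d$ depends only on $d$.

Place the condensate in the mode $\hat b_0=d^{-1/2}\sum_j\hat a_j$, and complete it to a real orthonormal basis with $\hat b_1,\dots,\hat b_D$. Let $\hat\nu=\sum_{\alpha\geq1}\hat b_\alpha^\dagger\hat b_\alpha$ and $\hat P=\sum_{\alpha\geq1}\hat b_\alpha^2$. The average of $d\sum_j\hat a_j^{\dagger2}\hat a_j^2$ over real orthogonal transformations of $\hat b_1,\dots,\hat b_D$ is
\begin{multline*}
\hat b_0^{\dagger2}\hat b_0^2+4\hat b_0^\dagger\hat b_0\hat\nu+\hat P^\dagger\hat b_0^2+\hat b_0^{\dagger2}\hat P\\
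+\frac{D}{d+1}(\hat P^\dagger\hat P+2\hat\nu^2-2\hat\nu).
\end{multline*}
It preserves the span of the normalized pair states $|k)\propto\hat P^{\dagger k}\hat b_0^{\dagger(N-2k)}|0\rangle$, on which $\hat P^\dagger\hat P=\hat\nu(\hat\nu+D-2)$. Using (i), we cancel the terms linear in $\hat\nu$ and shift the phase of each $\hat b_{\alpha\geq1}$ by $\pi/4$. In the time $\sigma=NUt/d$, the pair amplitudes then obey
\begin{equation}
\dot c_k=\tfrac12(r_{k-1}c_{k-1}-r_kc_{k+1})-i\mu N\rho^2c_k ,
\label{ladder}
\end{equation}
where $\rho=2k/N$, $\mu=\mu_0\equiv-3/(d+1)$, and
\begin{equation*}
r_k=\frac1N\sqrt{(2k+2)(2k+D)(N-2k)(N-2k-1)}.
\end{equation*}
By (ii), any other value $|\mu|\leq1$ is available at a bounded extra cost per unit $\sigma$. We continue to use $\sigma$ for the evolution parameter in that case.

The term with $\mu$ imprints a phase that would spoil the state. We will tolerate it for most of the evolution and remove it near the end. To follow the state we use the ansatz
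\begin{equation}
\begin{split}
\tilde c_k&=A\,e^{iNs(\sigma,\rho)},\qquad s=\sum_{j=2}^ms_j(\sigma)\rho^j,\\
A&=(2/R)^{1/2}G(\xi-2\sigma).
\end{split}
\label{ansatz}
\end{equation}
Here $R=N\rho(1-\rho)$ and $\xi=\ln[4k/(1-\rho)]$, so that $d\xi/dk=2/R$. The function $G\geq0$ is smooth, normalized, and compactly supported. We choose it within $\epsilon/2$, in $L^2$, of
\begin{equation*}
G_0(\xi)=\Gamma(D/2)^{-1/2}\exp(D\xi/4-e^\xi/2).
\end{equation*}
The evolution stops at $\sigma_f=\frac12\ln N-L$, with a constant $L$ so large that $A$ stays supported in $\rho<1/d$.

We require the real polynomial $s$ to satisfy
\begin{equation}
\partial_\sigma s+\rho(1-\rho)\sin(2\partial_\rho s)+\mu\rho^2=O(\rho^{m+1}).
\label{HJ}
\end{equation}
With $s_1=0$, this is the triangular system
\begin{equation*}
\dot s_j=-2js_j+2(j-1)s_{j-1}+q_j-\mu\delta_{j2},
\end{equation*}
where $q_j$ is a polynomial in $s_2,\dots,s_{j-2}$ with no terms below third order. For $\mu=\mu_0$ it has a stationary solution. For $\mu=0$ every solution tends to zero, by induction on $j$. The linearization at zero is a chain with nonzero couplings, driven at its first entry, so it satisfies Kalman's rank condition. Hence all points near zero can be steered exactly to zero with small controls~\cite{Lee}. Thus some $|\mu(\sigma)|\leq1$ takes the stationary solution to $s=0$ in a time $\sigma_*$ independent of $N$.

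The schedule is as follows. Keep $\mu=\mu_0$, with the stationary $s$, until $\sigma_1=\frac12(1-1/m)\ln N$. Then steer $s$ to zero, and finish with $\mu=0$. The cost is at most $d\sigma_f+C_d(\sigma_f-\sigma_1)$, as stated in Eq.~(\ref{stage1}).

We now bound the error, starting from a large fixed $\sigma_0$. On the support of $A$, $k$ is of order $e^{2\sigma}$ and $\partial_k^jA=O(e^{-(2j+1)\sigma})$. Also $r_k-R=O(1)$, while $\partial_k(r_k-R)$ and $\partial_k^2r_k$ are $O(1/k)$. Since $\partial_\sigma A=-R\partial_kA-\frac12A\partial_kR$, Taylor's formula gives
\begin{equation*}
\tfrac12(r_{k-1}A_{k-1}-r_kA_{k+1})=\partial_\sigma A+O(e^{-3\sigma}).
\end{equation*}
The phases at $k\pm1$ differ from that at $k$ by $\pm2\partial_\rho s+O(1/N)$, and $\partial_\rho s=O(\rho)$. They add $-iRA\sin(2\partial_\rho s)+O(\rho e^{-\sigma})$ to this expression. Using Eq.~(\ref{HJ}) and summing over $O(e^{2\sigma})$ sites, we find that the residual of the ansatz in Eq.~(\ref{ladder}) has norm at most
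\begin{equation*}
C(e^{-2\sigma}+\bar\rho+N\bar\rho^{\,m+1}),\qquad\bar\rho=e^{2\sigma}/N .
\end{equation*}
The last two terms are absent after $\sigma_1+\sigma_*$, and until then $\bar\rho\leq CN^{-1/m}$. The evolution is unitary, so by Duhamel's formula the error accumulated after $\sigma_0$ is at most $C(e^{-2\sigma_0}+N^{-1/m})$, with $C$ independent of $\sigma_0$.

It remains to match the two ends. At fixed $\sigma_0$ and $N\to\infty$, Eq.~(\ref{ladder}) produces the squeezed vacuum
\begin{equation*}
c_k=\frac{\tanh^k\sigma_0}{\cosh^{D/2}\sigma_0}\left[\frac{\Gamma(k+D/2)}{k!\,\Gamma(D/2)}\right]^{1/2}.
\end{equation*}
This decays exponentially in $k$, so the correction is $O(1/N)$. The phase $Ns=O(k^2/N)$ is also negligible there. By Stirling's formula, the overlap with $\tilde c$ tends to $\int G_0G\,d\xi$ as $\sigma_0\to\infty$. Hence the total error is below $\epsilon$ for large $\sigma_0$ and $N$.

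At the other end, let $\vartheta$ be the angle between $x$ and $(1,\dots,1)/\sqrt d$. Put $\rho=\sin^2\vartheta$, and define $g(\vartheta)\geq0$ by
\begin{equation*}
|S^{D-1}|\sin^{D-1}\!\vartheta\;g^2\,d\vartheta=A(\sigma_f,k)^2\,dk .
\end{equation*}
This $g$ does not depend on $N$. It is supported in $\sin^2\vartheta<1/d$, a cap inside $\mathcal O$. For $\vartheta<\pi/2$ the overlap $(k|x\rangle$ is nonnegative, and
\begin{multline*}
(k|x\rangle^2=\binom{N}{2k}\cos^{2N-4k}\!\vartheta\,\sin^{4k}\!\vartheta\\
\times\frac{\Gamma(k+1/2)\Gamma(D/2)}{\sqrt\pi\,\Gamma(k+D/2)}.
\end{multline*}
Laplace's method gives $(k|J_Ng\rangle=A+o(N^{-1/2})$, uniformly on the support of $A$. Both vectors have norm tending to one, which proves Eq.~(\ref{stage1}).

\subsection{Reshaping the packet}

We must now turn $g$ into $g_f$ in a negligible time. As in the control theory of Beauchard and Pozzoli~\cite{Beauchard}, we move the density by a flow and then adjust the phase. The task here is to realize such flows with two-body collisions, at a cost $o(\ln N)$.

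Call a unitary $\mathcal T$ on $L^2(S^D)$ {\it reachable} if, for every $g$ and $\epsilon>0$, some controls with $\tau=o(\ln N)$ send $J_Ng$ to within $\epsilon$ of $J_N\mathcal Tg$ for all large $N$. Since $\|J_N\|\leq C$, it is enough to check smooth $g$. Products and strong limits of reachable unitaries are reachable. Call a vector field $w$ reachable if its transport group,
\begin{equation}
\partial_tg=-w\cdot\nabla g-\tfrac12(\mathrm{div}\,w)g ,
\label{transport}
\end{equation}
is reachable. The product formulas for flows converge smoothly on the sphere. Hence linear combinations, Lie brackets, and smooth limits of reachable fields are reachable.

For a real matrix $\mathsf M$, write $\hat{\mathsf M}=\sum\mathsf M_{jk}\hat a_j^\dagger\hat a_k$, and let $v_{\mathsf M}$ be the part of $\mathsf Mx$ tangent to the sphere. From $\hat{\mathsf M}|x\rangle=(\mathsf Mx)\cdot\nabla|x\rangle$ and an integration by parts, we get the exact identity
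\begin{equation}
\hat{\mathsf M}J_Ng=J_N\left[N(x\cdot\mathsf Mx)g-\mathrm{div}(g\,v_{\mathsf M})\right].
\label{exact}
\end{equation}
Let $\mathsf A$ be symmetric and $\mathsf B$ antisymmetric. By Eq.~(\ref{exact}), the anti-Hermitian generator $(\hat{\mathsf A}\hat{\mathsf B}+\hat{\mathsf B}\hat{\mathsf A})/2N$ acts on $g$ as Eq.~(\ref{transport}) with
\begin{equation}
w=(x\cdot\mathsf Ax)\,\mathsf Bx,
\label{fields}
\end{equation}
up to $1/N$ times a fixed differential operator. By (ii) and Duhamel's formula, these fields are reachable. The generator $i\hat a_1^\dagger\hat a_1/N$ likewise gives multiplication by $e^{i\Lambda x_1^2}$ for any fixed real $\Lambda$.

We claim that {\it every smooth field with compact support in $\mathcal O$, extended by $w(-x)=-w(x)$, is reachable.}

The claim implies Result 2. Approximate $g^2$ and $|g_f|^2$ in $L^1$ by smooth positive probability densities $\varrho_0$ and $\varrho_1$ on $\mathcal O$ that agree outside a compact set. Their square roots then approximate $g$ and $|g_f|$ in $L^2$. Since $\mathcal O$ is connected, $\varrho_0-\varrho_1=\mathrm{div}\,Z$ for some compactly supported $Z$. Following Moser~\cite{Moser}, the field $Z/[(1-t)\varrho_0+t\varrho_1]$ carries $\varrho_0$ to $\varrho_1$. It is a limit of fields that are piecewise constant in time, so its transport is reachable.

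For the phase, take a real $\beta\in C_c^\infty(\mathcal O)$ and a large $\Lambda$. The map $p_1\mapsto p_1+\beta/\Lambda$, at fixed $p_2,\dots,p_D$ with $p_j=x_j^2$, is the end point of a compactly supported isotopy. Conjugating $e^{i\Lambda p_1}$ by its transport and multiplying by $e^{-i\Lambda p_1}$ gives $e^{i\beta}$. A suitable $\beta$ brings us arbitrarily close to $g_f$. Result 2 now follows from Eqs.~(\ref{target}) and (\ref{stage1}) by letting $\epsilon\to0$ and $m\to\infty$ slowly enough with $N$.

To prove the claim for $d\geq3$, we consider the complexified Lie algebra generated by the fields (\ref{fields}). Put $X_{jk}=x_j\partial_k-x_k\partial_j$, $X=X_{12}$, and $z=x_1+ix_2$. A monomial $\alpha$ in $z,\bar z,x_3,\dots,x_d$ has a weight $m_\alpha$ defined by $X\alpha=im_\alpha\alpha$. Then
\begin{equation*}
[\alpha X,\beta X]=i(m_\beta-m_\alpha)\alpha\beta X ,
\end{equation*}
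so coefficients of unequal weight can be multiplied within the algebra. All quadratic coefficients belong to it, and so does $z^3x_3=z^2\cdot zx_3$.

Starting from $z^3x_3$, attach any list of quadratic monomials that leaves the total weight nonnegative, taking those of nonnegative weight first. The running weight is at least $3$ while these are attached, and it is positive before each negative one is attached. The two weights therefore differ at every step. Including the factors $\bar z^2$ and $\bar zx_3$ in the list, and using complex conjugation for negative weights, we obtain $|z|^6x_3^2\,\beta X$ for every even polynomial $\beta$.

The factor $|z|^6x_3^2$ does not vanish on $\pm\mathcal O$. By polynomial approximation, $\beta X$ is thus reachable for every smooth even $\beta$ compactly supported there. The same holds for each $X_{jk}$, and $w=\sum_{j<k}(x_jw_k-x_kw_j)X_{jk}$. This proves the claim for $d\geq3$.

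\subsection{Reshaping in a double well}

For $d=2$, the fields (\ref{fields}) generate only M\"obius maps, and another argument is needed. We imprint a phase gradient, let it move the density, and then erase it. The erasure must be accurate to $o(1/N)$, which we achieve by a Newton iteration of the type used in KAM theory~\cite{Arnold}.

Write $x=(\cos\frac\theta2,\sin\frac\theta2)$, and represent spin states by functions of $\theta$ with $\hat S_y=-i\partial_\theta$. In this basis $J_N$ is diagonal, with binomial multipliers that are bounded and tend to one. Thus $J_Ng$ has the wave function $[g(\theta)+(-1)^Ng(\theta+2\pi)]/\sqrt2$, up to $o(1)$ in norm.

Let $\kappa=2/(N+1)$ play the role of Planck's constant, with momentum $y=\kappa\hat S_y$. The ladder matrix elements show that $\kappa(\hat S_z+i\hat S_x)$ has the Weyl symbol $e^{i\theta}\sqrt{1-y^2}$. Its symmetrized product with $\kappa\hat S_y$ has the symbol $ye^{i\theta}\sqrt{1-y^2}$. By (ii), we can evolve with $\kappa^{-1}\mathrm{Op}(K)$, at a bounded cost per unit time, for $K=y^2/2$ and for
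\begin{multline}
K=\alpha_0y+\sqrt{1-y^2}\\
\times[y(\alpha_1\cos\theta+\alpha_2\sin\theta)+\lambda\cos\theta]
\label{K}
\end{multline}
with bounded time-dependent coefficients.

Suppose that a real periodic $W$ solves $\partial_tW+K(\theta,W')=0$, with $|W'|\leq1/2$. Let an amplitude $A$ obey Eq.~(\ref{transport}) with velocity $\partial_yK(\theta,W')$. The standard WKB expansion~\cite{Zworski} states that $Ae^{iW/\kappa}$ solves the Schr\"odinger equation with a residual $O(\kappa)$, whose constant depends on finitely many derivatives of $A$ and $W$. Momenta $|y|\geq3/4$ contribute less than any power of $\kappa$. It therefore suffices to control $W$ and the characteristics. Constants in $W$ are global phases and are dropped.

Let $\|\cdot\|_a$ be the supremum norm of an analytic function on the strip $|\mathrm{Im}\,\theta|\leq a$. Take $1\leq a\leq3$ and $0<\delta\leq1/2$. Let the initial phase $W_0$ and a real periodic function $E$ both have $\|\cdot\|_{a+\delta}\leq\eta\leq\epsilon_0\delta^5$, where $\epsilon_0$ is a small constant. We construct a {\it cycle} of bounded cost after which
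\begin{equation}
\|W-W_0-E\|_{a-\delta}\leq C\delta^{-7}\eta^2 ,
\label{cycle}
\end{equation}
and the net displacement of the characteristics obeys the same bound.

Define circle maps $\gamma$ by
\begin{equation*}
e^{i\gamma(\theta)}=\frac{e^{i(\theta-t')}-b}{1-be^{i(\theta-t')}} .
\end{equation*}
Raise $b$ from $0$ to $e^{-a}$, increase $t'$ from $0$ to $2\pi$ at unit speed, and lower $b$ to $0$. This closed path of M\"obius maps has a velocity field $\alpha_0+\alpha_1\cos\theta+\alpha_2\sin\theta$ with bounded coefficients, which we use in Eq.~(\ref{K}). The drive $\lambda$ acts only in the middle part, where
\begin{equation*}
\cos\gamma=-e^{-a}+\sinh a\sum_{k\neq0}e^{-a|k|}e^{ik(\theta-t')}.
\end{equation*}
In terms of the Fourier coefficients $E_k$, choose
\begin{equation*}
\lambda(t')=-\frac1{2\pi\sinh a}\sum_{k\neq0}e^{a|k|}E_ke^{ikt'}.
\end{equation*}
Then $|\lambda|\leq C\eta/\delta$, and $-\int\lambda\cos\gamma\,dt'=E$ up to a constant.

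In the moving frame, $\tilde W=W\circ\gamma$ obeys
\begin{equation}
\partial_t\tilde W=-\lambda\cos\gamma+\mathcal R(t,\theta,\tilde W'),
\label{moving}
\end{equation}
where, with $y=p/\gamma'$,
\begin{multline*}
\mathcal R(t,\theta,p)=(1-\sqrt{1-y^2})\\
\times[\lambda\cos\gamma+y(\alpha_1\cos\gamma+\alpha_2\sin\gamma)].
\end{multline*}
On the strip of width $a-\delta/2$, the function $1/\gamma'$ is a bounded trigonometric polynomial. There $e^{\pm i\gamma}=O(\delta^{-1})$, with derivatives $O(\delta^{-2})$. So $\mathcal R$ is analytic for small $p$, and $|\mathcal R|\leq C\delta^{-1}|p|^2(|\lambda|+|p|)$.

The characteristic equations are $\dot p=-\lambda\partial_\theta\cos\gamma+\partial_\theta\mathcal R$ and $\dot\theta=-\partial_p\mathcal R$. Starting from $p=W_0'$ in the strip of width $a-3\delta/4$, they give $|p|\leq C\eta\delta^{-3}$ and $|\dot\theta|\leq C\eta^2\delta^{-7}\ll\delta$ throughout the cycle. By Cauchy's estimate, the characteristic map is invertible and covers the strip of width $a-\delta$, so $\tilde W$ exists there. Integrating Eq.~(\ref{moving}), with $|\mathcal R|\leq C\eta^3\delta^{-10}$, proves Eq.~(\ref{cycle}).

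Now fix a real trigonometric polynomial $V$ and a small $\epsilon$. Starting from $W=0$, one cycle with $a=3$, $\delta=1/2$, and $E=\epsilon V$ creates $W=\epsilon V+O(\epsilon^2)$. Evolution with $K=y^2/2$ for unit time then moves the characteristics by $\epsilon V'+O(\epsilon^2)$ and leaves $\|W\|_2\leq\eta_0=O(\epsilon)$.

To erase this phase, apply cycles $j=0,1,\dots$ with $E=-W$, $\delta_j=2^{-j-2}$, and $a_j+\delta_j=1+2^{-j}$. The bounds on $W$ obey $\eta_{j+1}=C\delta_j^{-7}\eta_j^2$, so that
\begin{equation*}
\eta_j\leq C\,2^{-7j}(C'\epsilon)^{2^j}.
\end{equation*}
For small $\epsilon$, the condition $\eta_j\leq\epsilon_0\delta_j^5$ holds at every step. The displacements add up to $O(\epsilon^2)$ on a fixed strip. Hence all derivatives of $W$ and $A$ stay bounded on the real axis, uniformly in $j$.

After $O(\ln\ln N)$ cycles we have $|W|\leq N^{-2}$, and the accumulated WKB error is $O(\ln\ln N/N)$. Transport by a diffeomorphism $\theta\mapsto\theta+\epsilon V'+O(\epsilon^2)$ is therefore reachable, where the remainder is smooth and independent of $N$. Repeating it $\lfloor t/\epsilon\rfloor$ times and letting $\epsilon\to0$ gives the flow of $V'$. Constant fields are rotations, and trigonometric polynomials are dense. Thus every smooth $2\pi$-periodic field is reachable. This proves the claim for $d=2$ and completes Result 2.

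\section{Conclusion}

We have shown that a condensate in $d$ wells can be driven into the optimal phase probe, or into any state with a continuous Fock profile, and that the minimal time is given by Eq.~(\ref{Tmin}). The lower bound holds for all one-body controls and all readouts. Because the fidelity tends to one, the outcome distribution of any measurement approaches that of the ideal probe in total variation. In a double well, the canonical phase measurement then has the limiting error distribution of the BW state, with standard deviation $\pi/N$.

The results are asymptotic and concern the lossless model (\ref{H}). We have not optimized the number or strength of the pulses, which grow with $N$, nor quantified the $o(1)$ terms. Convergence in total variation also does not control rare large errors, so we do not claim convergence of the Holevo variance or the Wineland parameter. Bounding these moments, and finding the next term in Eq.~(\ref{Tmin}), are left open here.

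\end{document}
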